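\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\PP}{\mathcal P}

\title{Good filtrations, heights, and the\\ Hochster--Roberts theorem in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a finite dimensional module for a connected reductive group $G$ in
characteristic $p>0$. We show that $\Sym V$ has a good filtration if and only if,
for every $r\geq 0$, the $r$th Frobenius twist of $V$ has good filtration
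dimension at most $2(p^r-1)$. If $p$ is at least the Coxeter number $h$, this
means that $V$ has a good filtration and height at most $2p-2$. In type $A$ there
is an equally explicit answer for every $p$. For a semisimple subgroup $G$ of
$GL(V)$ with $p\geq h$, the same condition is necessary and sufficient for all
the rings $(\Sym V^{\oplus m})^G$ to be Cohen--Macaulay, and also for all of
them to be strongly $F$-regular.
\end{abstract}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Let $G$ be a connected reductive group, with a maximal torus $T$, a Borel
subgroup $B\supset T$ whose roots are the negative ones, and maximal unipotent
subgroup $U\subset B$. The half sum of the positive roots is $\rho$.
For $\lambda$ in the set $X^+$ of dominant weights, $\nabla(\lambda)=\ind_B^G\lambda$,
$\Delta(\lambda)$ and $L(\lambda)$ are the dual Weyl module, the Weyl module and
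the simple module of highest weight $\lambda$.
The \emph{good filtration dimension} $\gfd M$ of a $G$-module $M$ \cite{FP} is the
least $j\geq 0$ such that $\Ext^i_G(\Delta(\lambda),M)=0$ for all $i>j$ and all
$\lambda\in X^+$. We call $M$ \emph{good} if $\gfd M=0$. For a module of
countable dimension this is the same as having a good filtration, and it is
enough to test $i=1$ \cite[(II.4.16)]{Jantzen}.

Let $V$ be a nonzero finite dimensional $G$-module, and $V^{(r)}$ its $r$th
Frobenius twist. Our first aim is to decide when the symmetric algebra $\Sym V$
and the exterior algebra $\Lambda V$ are good.

\begin{theorem}\label{criterion.thm}
{\rm (i)} $\Sym V$ is good if and only if $\gfd V^{(r)}\leq 2(p^r-1)$ for all $r\geq 0$.

{\rm (ii)} $\Lambda V$ is good if and only if $\gfd V^{(r)}\leq p^r-1$ for all $r\geq 0$.

\noindent
In both cases it is enough to test those $r$ for which $p^r\leq\dim V$.
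\end{theorem}

These conditions can be expressed in terms of weights. The simply connected
cover of $[G,G]$ is a product $G_1\times\dots\times G_s$ of almost simple groups,
which we call the \emph{simple factors} of $G$. Let $h$ be the largest of their
Coxeter numbers. The \emph{height} of a weight $\mu$ is
$\hgt\mu=\pair{\mu}{2\rho^\vee}$, where $2\rho^\vee$ is the sum of the positive
coroots. It is a sum of contributions of the simple factors. In the usual
coordinates, a factor $SL_n$ contributes $\sum_a(n+1-2a)\mu_a$.

If $n>p$, write $n=ep+b$ with $0\leq b<p$. Take $e$ copies of the progression
$p-1,p-3,\dots,1-p$ and one copy of the $b$-term progression $b-1,b-3,\dots,1-b$,
and arrange these $n$ numbers as $t_1\geq\dots\geq t_n$.
The \emph{$p$-height} $\hgt_p\mu$ is obtained from $\hgt\mu$ by replacing the
contribution of each factor $SL_n$ with $n>p$ by $\sum_at_a\mu_a$.
We define $\hgt V$ and $\hgt_pV$ by taking the maximum over the weights of $V$.
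Then $\hgt_pV\leq\hgt V$, with equality if $p\geq h$.

\begin{theorem}\label{height.thm}
If $V$ is good and $\hgt_pV\leq 2p-2$, then $\Sym V$ is good.
If $V$ is good and $\hgt_pV\leq p-1$, then $\Lambda V$ is good.
The converses of both statements hold if each simple factor of $G$ is of type $A$
or has Coxeter number at most $p$.
\end{theorem}

Our second aim is to show that these conditions decide the Cohen--Macaulay
property of vector invariants. Set $S_{[m]}=\Sym(V^{\oplus m})$. We call $V$
\emph{almost faithful} if the scheme-theoretic kernel of $G\to GL(V)$ is central.

\begin{theorem}\label{U.thm}
Let $V$ be almost faithful, and let $m\geq\dim V+2$. For every $p$, the
following are equivalent.
\begin{enumerate}
\item[\rm (a)] $\Sym V$ is good.
\item[\rm (b)] $S_{[m]}^U$ is strongly $F$-regular.
\item[\rm (c)] $S_{[m]}^U$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{G.thm}
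Let $G$ be semisimple, $V$ almost faithful, and $p\geq h$. The following are
equivalent.
\begin{enumerate}
\item[\rm (a)] $V$ is good and $\hgt V\leq 2p-2$.
\item[\rm (b)] $\Sym V$ is good.
\item[\rm (c)] $S_{[m]}^G$ is strongly $F$-regular for every $m$.
\item[\rm (d)] $S_{[m]}^G$ is Cohen--Macaulay for infinitely many $m$.
\end{enumerate}
\end{theorem}

Recall that a domain $A$ of finite type over $k$ is \emph{strongly $F$-regular}
if, for each nonzero $a\in A$, the $A$-linear map $A\to A^{1/p^e}$ sending $1$ to
$a^{1/p^e}$ splits for some $e\geq1$. Such a ring is $F$-pure, normal and
Cohen--Macaulay \cite{HH}. In characteristic zero, $(\Sym V)^G$ is always
Cohen--Macaulay, by the theorem of Hochster and Roberts \cite{HR}. In
characteristic $p$, every reductive group that is not linearly reductive has a
module for which this fails \cite{Kemper}. The main positive results are due to
Hashimoto. Assuming that $\Sym V$ is good, he proved that $(\Sym V)^G$ is strongly
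$F$-regular \cite{H1}, that $(\Sym V)^U$ is $F$-pure \cite{H2}, and later that
$(\Sym V)^U$ is strongly $F$-regular \cite[Corollary~5.5]{H3}.
Theorems~\ref{criterion.thm} and~\ref{height.thm} describe the modules to which
these results apply, and Theorems~\ref{U.thm} and~\ref{G.thm} are converses to them.

Andersen and Jantzen showed that $\Sym V$ is good if $\Lambda V$ is good, and
that $\Sym\mathfrak g^*$ is good in good characteristic for simply connected
semisimple $G$ \cite[(4.3), (4.4)]{AJ}. The first result applies to a good $V$ when
$p>\dim V$. To our knowledge, the general bounds on $p$ available so far are of this
size; see \cite{BLSR} for their use with invariants of forms. The height can be
much smaller than the dimension. For forms of degree $d$ in $n$ variables it is
$d(n-1)$, whereas the dimension is $\binom{n+d-1}{d}$. The condition $\hgt V<p$
goes back to Serre's work on semisimplicity \cite{Serre}. The module $\Lambda V$
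is good exactly when restriction from $GL(V)$ to $G$ preserves good filtrations,
and Hague and McNinch proved this property for optimal $SL_2$-subgroups \cite{HM}.
One case is not made explicit here. If $G$ has a simple factor not of type $A$
whose Coxeter number exceeds $p$, then the condition in
Theorem~\ref{height.thm} is sufficient but need not be necessary, as
$V=\mathfrak g^*$ shows. Theorems~\ref{criterion.thm} and~\ref{U.thm} still apply.

The main tool is Troesch's injective resolution of the Frobenius twist
\cite{Troesch}. As in Touz\'e's work \cite{Touze}, we need only its terms and not
its differentials. We also use Parker's computation of good filtration dimensions
\cite{Parker}. The passage from cohomology to depth in Lemma~\ref{depth.thm}
follows the method of Ellingsrud--Skjelbred \cite{ES} and Kemper \cite{Kemper}.
Lemma~\ref{power.thm} is close in spirit to Gruber's use of negligible tilting
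modules \cite{Gruber}.

We shall use the following standard facts about finite dimensional modules.
Their good filtration dimension is finite \cite{FP}. A tensor product of good
modules is good \cite{Donkin}, \cite{Mathieu}, and so
$\gfd(M\otimes N)\leq\gfd M+\gfd N$. Exact sequences
$0\to M\to M^0\to\dots\to M^l\to0$ and $0\to N_l\to\dots\to N_0\to N\to0$ give
\begin{equation}\label{shift.eq}
\gfd M\leq\max_i(\gfd M^i+i),\qquad \gfd N\leq\max_i(\gfd N_i-i).
\end{equation}
If $\gfd M=j$, there is an exact sequence
\begin{equation}\label{resolution.eq}
0\to M\to E^0\to\dots\to E^j\to0
\end{equation}
with $E^i$ finite dimensional and good, in which every dominant weight of every $E^i$
is $\leq$ some weight of $M$. To see this, consider the category of modules
satisfying this condition on weights. Injective hulls of finite dimensional
modules in it are finite dimensional and good \cite{Donkin2}, so we may truncate
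an injective resolution.

Finally, a $G$-module is good if and only if it is good for
$G_1\times\dots\times G_s$ \cite[Chapter~3]{Donkin}. Hence passing to this group
does not change $\gfd$. Unless we say otherwise, we assume in the proofs that
$G=G_1\times\dots\times G_s$.

\medskip
\noindent\emph{Proof of Theorem~\ref{criterion.thm}.}
Let $Y$ stand for $\Sym$ or $\Lambda$. For a sequence $\mu=(\mu_0,\mu_1,\dots)$ of
nonnegative integers, put $Y^\mu=Y^{\mu_0}\otimes Y^{\mu_1}\otimes\cdots$.
For $q=p^r$, put $c(q)=0$ if $Y=\Sym$, and $c(q)=q-1$ if $Y=\Lambda$.

\begin{lemma}\label{troesch.thm}
Let $q=p^r$ with $r\geq1$. There is a complex $K=(K^0\to\dots\to K^{2q-2})$ of
$GL(V)$-modules with the following properties.
\begin{enumerate}
\item[\rm (a)] Its only nonzero cohomology is $V^{(r)}$, in degree $c(q)$.
\item[\rm (b)] Each term is a finite direct sum of modules $Y^\mu V$ with $\sum\mu_i=q$.
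\item[\rm (c)] $K^{2q-2}=Y^qV$, and every summand $Y^\mu V$ of $K^{2q-3}$ has all $\mu_i<q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP$ be the category of strict polynomial functors \cite{FS}, and
$I^{(r)}\in\PP$ the Frobenius twist. Consider the direct sum $Z$ of the injective
functors $\Sym^\mu$, where $\mu=(\mu_0,\dots,\mu_{q-1})$ and $\sum\mu_i=q$.
Place $\Sym^\mu$ in degree $\sum i\mu_i$. Troesch's theorem (\cite{Troesch}; see
\cite[Theorem~3.1]{Touze}) gives an endomorphism $\delta$ of $Z$ of degree $q/p$,
with $\delta^p=0$, such that
\[
J:\quad Z^0\xrightarrow{\delta}Z^{q/p}\xrightarrow{\delta^{p-1}}Z^q
\xrightarrow{\delta}Z^{q+q/p}\xrightarrow{\delta^{p-1}}Z^{2q}\to\cdots
\]
is an injective resolution of $I^{(r)}$. Thus $J^{2i}=Z^{iq}$ and
$J^{2i+1}=Z^{iq+q/p}$. The top degree of $Z$ is $q(q-1)$, and it is attained only by
$\mu=(0,\dots,0,q)$. So the last term of $J$ is $J^{2q-2}=\Sym^q$. If some $\mu_i$
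equals $q$, the degree of $\Sym^\mu$ is divisible by $q$, and so this summand does
not occur in an odd term of $J$. For $Y=\Sym$ we can therefore take $K=J(V)$.

For $Y=\Lambda$ we apply Koszul duality to $J$, as in \cite{Chalupnik}.
The group $GL(V)$ acts on the functor $F:W\mapsto\Lambda^q(V^*\otimes W)$.
Put $K=\Hom_\PP(F,J)$. The space $\Hom_\PP(F,\Sym^\mu)$ is dual to the
$\mu$-weight space of $F(k^q)$ \cite[\S2]{FS}, so it is $\Lambda^\mu V$.
This proves (b) and (c).

The cohomology of $K$ is $\Ext^*_\PP(F,I^{(r)})$. Choose a basis of $V$. The
$\nu$-weight space of this cohomology is $\Ext^*_\PP(\Lambda^\nu,I^{(r)})$,
which is isomorphic to $\Ext^*_\PP(I^{(r)},\Lambda^\nu)$ by duality.
The functor $\Ext^*_\PP(I^{(r)},-)$ vanishes on any tensor product of two
homogeneous functors of positive degree \cite[Theorem~2.13]{FS}. So only the $\nu$
with a single nonzero part contribute. Applying the same vanishing to the Koszul
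complex
\begin{equation}\label{koszul.eq}
0\to\Lambda^j\to\Lambda^{j-1}\otimes\Sym^1\to\dots\to\Lambda^1\otimes\Sym^{j-1}
\to\Sym^j\to0
\end{equation}
with $j=q$, we get
$\Ext^i_\PP(I^{(r)},\Lambda^q)\cong\Ext^{i-q+1}_\PP(I^{(r)},\Sym^q)$.
This is $k$ for $i=q-1$ and zero otherwise. Hence $K$ has cohomology only in
degree $q-1$. That cohomology has the character of the simple $GL(V)$-module
$V^{(r)}$, and (a) follows.
\end{proof}

\begin{lemma}\label{step.thm}
Let $q\geq2$ be an integer, and assume that $Y^jV$ is good for all $j<q$.
If $q$ is not a power of $p$, then $Y^qV$ is good. If $q=p^r$, then $Y^qV$ is
good if and only if $\gfd V^{(r)}\leq 2q-2-c(q)$.
\end{lemma}

\begin{proof}
If $q$ is not a power of $p$, then $\binom qj\neq0$ in $k$ for some $0<j<q$.
The composite $Y^qV\to Y^jV\otimes Y^{q-j}V\to Y^qV$ of the coproduct and the product
is multiplication by $\binom qj$. So $Y^qV$ is a direct summand of a good module.

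Now let $q=p^r$ and $g=\gfd Y^qV$. For each $\lambda\in X^+$,
Lemma~\ref{troesch.thm} gives a spectral sequence
\[
E_1^{a,b}=\Ext^b_G(\Delta(\lambda),K^a)\ \Longrightarrow\
\Ext_G^{a+b-c(q)}(\Delta(\lambda),V^{(r)}).
\]
Each $K^a$ is the direct sum of a good module and copies of $Y^qV$, and
$K^{2q-3}$ is good. In particular $E_1^{a,b}=0$ if $a>2q-2$ or $b>g$. If $g=0$,
it follows that $\gfd V^{(r)}\leq2q-2-c(q)$.

If $g>0$, choose $\lambda$ with $E_1^{2q-2,g}\neq0$. No nonzero differential leaves
this position. The first differential into it starts from
$\Ext_G^g(\Delta(\lambda),K^{2q-3})=0$, and the later ones start from rows $b>g$.
So this term survives, and $\gfd V^{(r)}=2q-2-c(q)+g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion.thm} (continued)]
The condition for $r=0$ says that $Y^1V=V$ is good. So (i) and (ii) follow from
Lemma~\ref{step.thm} by induction on the degree.

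Suppose only that the conditions hold for $p^r\leq\dim V$. Then $Y^jV$ is good for
$j\leq\dim V$, which is all we need for $Y=\Lambda$. Let $Y=\Sym$.
By (\ref{koszul.eq}), the first inequality in (\ref{shift.eq}) and induction,
$\gfd\Lambda^jV\leq j-1$ for $1\leq j\leq\dim V$. This holds trivially for larger $j$.
By (\ref{koszul.eq}), the second inequality in (\ref{shift.eq}) and another
induction, $\Sym^jV$ is good for all $j$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{height.thm}.}
We have to compute the effect of a Frobenius twist on $\gfd$.
Let $W_p$ be the affine Weyl group, acting by the dot action. For
$\lambda\in X^+$, let $d(\lambda)$ be the number of pairs $(\gamma,j)$, where
$\gamma$ is a positive coroot and $j\geq1$, such that
$jp<\pair{\lambda+\rho}{\gamma}$. Note that
\begin{equation}\label{d.eq}
d(\lambda)\geq d(0),\qquad d(p\lambda)=d(0)+\hgt\lambda.
\end{equation}
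The first assertion of the next lemma is well known; see \cite{FP}, \cite{Parker}.

\begin{lemma}\label{linkage.thm}
If $\Ext_G^i(\Delta(\nu),L(\lambda))\neq0$, then $\nu\in W_p\cdot\lambda$ and
$i\leq d(\lambda)-d(\nu)$. Consequently $\gfd M^{(1)}\leq\hgt M$ for every
nonzero finite dimensional $M$.
\end{lemma}

\begin{proof}
If $i=0$, then $\nu=\lambda$. If $i>0$, then
$\Ext^{i-1}_G(\Delta(\nu),L(\mu))\neq0$ for some composition factor $L(\mu)$ of
$\nabla(\lambda)/L(\lambda)$. By the strong linkage principle,
$\mu\in W_p\cdot\lambda$ and $d(\mu)<d(\lambda)$
\cite[(II.6.6), (II.6.11), (II.6.13)]{Jantzen}. The first assertion follows by
induction. The second follows from (\ref{d.eq}), since $L(\mu)^{(1)}=L(p\mu)$.
\end{proof}

\begin{lemma}\label{typeA.thm}
Let $G=SL_n$ with $n>p$, and $E=k^n$. Then
$\gfd(\Lambda^iE)^{(1)}\leq t_1+\dots+t_i$ for $1\leq i<n$.
\end{lemma}

\begin{proof}
The weights of $(\Lambda^iE)^{(1)}$ are the
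$p\varepsilon_I=p\sum_{a\in I}\varepsilon_a$, where $I\subset\{1,\dots,n\}$ has
$i$ elements. Since $\Ext_G=\Ext_B$ on $G$-modules \cite[(II.4.7)]{Jantzen}, it is
enough to prove that $\Ext_B^j(\Delta(\nu),p\varepsilon_I)=0$ for
$j>t_1+\dots+t_i$.

Write $y=p\varepsilon_I+\rho$ as the sequence with $y_a=n-a+p$ for $a\in I$, and
$y_a=n-a$ otherwise. An \emph{inversion} is a pair $a<a'$ with $y_a<y_{a'}$.
For such a pair, $a\notin I$, $a'\in I$, $a'-a<p$, and $y_{a'}-y_a<p$.
Let $l$ be the number of inversions. We sort $y$ into a weakly decreasing
sequence $z$ by $l$ exchanges of adjacent entries. Each exchange removes one inversion,
and the two entries involved differ by a number strictly between $0$ and $p$.
So \cite[(II.5.4)]{Jantzen} applies at each step, and
\[
R^j\ind_B^G(p\varepsilon_I)\cong R^{j-l}\ind_B^G(z-\rho)\qquad\text{for all }j.
\]
If $z$ has a repeated entry, all these modules vanish, again by
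\cite[(II.5.4)]{Jantzen}. If not, Kempf's vanishing theorem shows that the only
nonzero one is $\nabla(z-\rho)$, for $j=l$. Hence
$\Ext_B^j(\Delta(\nu),p\varepsilon_I)$ can be nonzero only if the $y_a$ are
distinct and $j=l$.

Assume that the $y_a$ are distinct. Then $a\in I$ and $a>p$ imply $a-p\in I$.
Cut $\{1,\dots,n\}$ into $e$ consecutive intervals of length $p$, followed by one
of length $b$. Let the $u$th interval have $n_u$ elements, of which $i_u$ lie in $I$.
Given an inversion $(a,a')$, put $a''=a'$ if $a$ and $a'$ lie in the same interval,
and $a''=a'-p$ otherwise. In both cases $a''$ belongs to $I$ and lies in the
interval containing $a$. The pair $(a,a'')$ determines $a'$, because $a''>a$ in the
first case and $a''<a$ in the second. Therefore
\[
l\leq\sum_ui_u(n_u-i_u).
\]
Now $i_u(n_u-i_u)$ is the sum of the first $i_u$ terms of
$n_u-1,n_u-3,\dots,1-n_u$. So the right side is a sum of $i$ of the numbers
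$t_1,\dots,t_n$, and is at most $t_1+\dots+t_i$.
\end{proof}

\begin{lemma}\label{upper.thm}
For every $G$, every $p$ and every nonzero finite dimensional $M$,
\[
\gfd M^{(1)}\leq\gfd M+\hgt_pM.
\]
\end{lemma}

\begin{proof}
The function $\hgt_p$ on weights is additive, and nonnegative on positive roots.
By (\ref{resolution.eq}) and (\ref{shift.eq}), it is therefore enough to prove that
$\gfd\nabla(\lambda)^{(1)}\leq\hgt_p\lambda$. Since $\nabla(\lambda)$ is a tensor
product of dual Weyl modules of the simple factors, we may assume that $G$ is almost
simple. By Lemma~\ref{linkage.thm}, only $G=SL_n$ with $n>p$ remains.

Write $\lambda=\sum a_i\omega_i$ in terms of the fundamental weights. The module
$N=\bigotimes_i(\Lambda^iE)^{\otimes a_i}$ is good, with highest weight $\lambda$
of multiplicity one. So there is an exact sequence
\begin{equation}\label{fundamental.eq}
0\to N'\to N\to\nabla(\lambda)\to0
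\end{equation}
in which $N'$ is filtered by modules $\nabla(\mu)$ with $\mu<\lambda$.
Lemma~\ref{typeA.thm} gives $\gfd N^{(1)}\leq\hgt_p\lambda$, and induction on
$\lambda$ gives the same bound for $(N')^{(1)}$. Now use (\ref{shift.eq}).
\end{proof}

When $p\geq h$, let $C$ be the set of $\nu\in X^+$ such that
$\pair{\nu+\rho}{\gamma}<p$ for all positive coroots $\gamma$. For $\nu\in C$ we
have $\Delta(\nu)=L(\nu)=\nabla(\nu)$. A weight $\lambda$ is \emph{regular} if no
$\pair{\lambda+\rho}{\gamma}$ is divisible by $p$. Parker \cite{Parker} proved that
\begin{equation}\label{parker.eq}
\gfd L(\lambda)=d(\lambda)\qquad\text{for regular }\lambda\in X^+.
\end{equation}
She treats irreducible root systems, and the general case follows from the
K\"unneth formula.

\begin{lemma}\label{lower.thm}
Let $p\geq h$, let $M$ be nonzero and finite dimensional, and put $j=\hgt M$. Then
$\gfd M^{(1)}=j$. Moreover, every $\nu$ with
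$\Ext^j_G(\Delta(\nu),M^{(1)})\neq0$ lies in $C$.
\end{lemma}

\begin{proof}
As $p\geq h$, we have $d(0)=0$, and $p\mu$ is regular for every $\mu$. So by
Lemma~\ref{linkage.thm}, $\gfd M^{(1)}\leq j$, and any $\nu$ as in the statement
is regular with $d(\nu)=0$. Thus $\nu\in C$.

It remains to find such a $\nu$. Passing to a direct summand, we may assume that
the weights of $M$ lie in one coset of the root lattice. Their heights then have
the same parity. A composition series of $M$ provides submodules $M''\subset M'$
such that $M'/M''=L(\mu)$ with $\hgt\mu=j$, and all weights of $M/M'$ have height at
most $j-2$. By (\ref{parker.eq}) there is a $\nu$ with
$\Ext^j_G(\Delta(\nu),L(p\mu))\neq0$. By Lemma~\ref{linkage.thm},
\[
\Ext_G^{j+1}(\Delta(\nu),(M'')^{(1)})=0=\Ext_G^{j-1}(\Delta(\nu),(M/M')^{(1)}).
\]
So $\Ext^j_G(\Delta(\nu),(M')^{(1)})$ maps onto $\Ext^j_G(\Delta(\nu),L(p\mu))$ and
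embeds in $\Ext^j_G(\Delta(\nu),M^{(1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{height.thm} (continued)]
Let $V$ be good. Since $\hgt_pV^{(i)}=p^i\hgt_pV$, Lemma~\ref{upper.thm} gives
\[
\gfd V^{(r)}\leq(1+p+\dots+p^{r-1})\hgt_pV=\frac{p^r-1}{p-1}\hgt_pV.
\]
The two sufficient conditions now follow from Theorem~\ref{criterion.thm}.

For the converses, the cases $r=0,1$ of Theorem~\ref{criterion.thm} reduce us to
proving that $\hgt_pV\leq\gfd V^{(1)}$. For each factor $G_i=SL_n$ with $n>p$, let
$H_i=SL_2$ act on $k^n$ as $\nabla(p-1)^{\oplus e}\oplus\nabla(b-1)$, where
$\nabla(-1)=0$. Order the basis so that $\diag(z,z^{-1})$ acts by
$\diag(z^{t_1},\dots,z^{t_n})$. This $H_i$-module is good and has height $p-1$, so
its exterior powers are good by what we have just proved. By
(\ref{fundamental.eq}) and induction on $\lambda$, restriction along $H_i\to G_i$
takes good modules to good modules (this is also proved in \cite{HM}).

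For the other factors put $H_i=G_i$, and let $H=\prod H_i$. Restricting
(\ref{resolution.eq}), we see that restriction from $G$ to $H$ does not increase $\gfd$.
By hypothesis, every simple factor of $H$ has Coxeter number at most $p$. The height of
$V$ as an $H$-module is its $p$-height as a $G$-module. So Lemma~\ref{lower.thm},
applied to $H$, gives the required inequality.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{U.thm}.}
Since $V$ is almost faithful, we may replace $G$ by the image of $[G,G]$ in
$GL(V)$. This changes neither $U$ nor the goodness of $\Sym V$. So in this proof
$G$ is a semisimple closed subgroup of $SL(V)$. Put $n=\dim V$.

\begin{lemma}\label{depth.thm}
Let $G\subset SL(V)$ be semisimple. Let $D$ be a finitely generated commutative
$G$-algebra which is a domain, and put $R=S_{[m]}\otimes D$. If $H^i(G,R)\neq0$
for some $i$ with $1\leq i\leq m-n-1$, then $R^G$ is not Cohen--Macaulay.
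\end{lemma}

\begin{proof}
The ring $A=R^G$ is finitely generated, and $\Spec R\to\Spec A$ is surjective, as
$G$ is geometrically reductive. Regard $\Spec S_{[m]}$ as the space of $n\times m$
matrices. The maximal minors are invariant. Let $\mathfrak a$ be the ideal of $A$
that they generate. In $S_{[m]}$ they generate an ideal of grade $m-n+1$
\cite[(2.5)]{BV}. Since $R$ is free over $S_{[m]}$, the ideal $\mathfrak aR$ has
grade $m-n+1\geq i+2$.

We claim that every prime $P\supset\mathfrak a$ of $A$ satisfies $\dim A_P\geq i+2$.
Take a system of parameters of $A_P$. By surjectivity, it generates a proper ideal
of $R\otimes_AA_P$. A minimal prime of this ideal contains $\mathfrak a$, and
has codimension at most $\dim A_P$ by Krull's theorem. The claim follows. So if $A$
were Cohen--Macaulay, the local cohomology $H^{i+1}_{\mathfrak a}(A)$ would vanish.

Let $f$ be a maximal minor. The open set $f\neq0$ of the space of matrices is
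equivariantly the product of $SL(V)$ and an affine variety with trivial action.
As $SL(V)/G$ is affine, $k[SL(V)]$ is an injective $G$-module \cite{CPS}.
So is its tensor product with any $G$-module, and in particular so is $R_f$.
Hence $H^b(G,R)$ is $\mathfrak a$-torsion for $b>0$.

Now tensor the \v Cech complex of the maximal minors with the Hochschild
complex of $R$, over $A$. We obtain two spectral sequences with the same abutment, whose
second pages are
\[
H^a(G,H^b_{\mathfrak a}(R))\qquad\text{and}\qquad H^a_{\mathfrak a}(H^b(G,R)).
\]
The first shows that the abutment vanishes in degrees less than $i+2$. The second
is concentrated on the two axes, with $H^b(G,R)$ in position $(0,b)$ for $b>0$.
So its differential $H^i(G,R)\to H^{i+1}_{\mathfrak a}(A)$ is injective, and
$H^{i+1}_{\mathfrak a}(A)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{U.thm} (continued)]
If $\Sym V$ is good, then so is $S_{[m]}=(\Sym V)^{\otimes m}$. Thus (a) implies (b)
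by \cite[Corollary~5.5]{H3}. We have recalled that (b) implies (c).

Suppose that (a) fails. As in \cite{H2}, consider the finitely generated domain
$D=k[G]^U=\bigoplus_{\lambda\in X^+}\nabla(\lambda)$, for which
$(S_{[m]}\otimes D)^G\cong S_{[m]}^U$ \cite{Grosshans}. The failure of (a) means that
$H^1(G,\Sym V\otimes D)\neq0$. Since $\Sym V$ is a direct summand of the $G$-module
$S_{[m]}$, Lemma~\ref{depth.thm} applies with $i=1$, and (c) fails.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{G.thm}.}
Conditions (a) and (b) are equivalent by Theorem~\ref{height.thm}. They imply (c)
by \cite{H1}, and (c) implies (d).

Assume (d). The $G$-module $S_{[m]}$ is a direct summand of $S_{[m']}$ for $m'\geq m$.
So Lemma~\ref{depth.thm}, applied to the image of $G$ with $D=k$, gives
\begin{equation}\label{acyclic.eq}
H^i(G,S_{[m]})=0\qquad\text{for all }i>0\text{ and all }m.
\end{equation}
Pulling back along a central isogeny does not change cohomology, since the kernel is
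diagonalizable. So we again take $G$ simply connected. In (\ref{acyclic.eq}) there
are no coefficients $\nabla(\lambda)$, and the next lemma makes up for this.

\begin{lemma}\label{power.thm}
Let $p\geq h$, and let $M$ be finite dimensional with $j=\gfd M\geq1$. Assume that every
$\nu$ with $\Ext^j_G(\Delta(\nu),M)\neq0$ lies in $C$. Then
$H^{Nj}(G,M^{\otimes N})\neq0$ for some $N\geq1$.
\end{lemma}

\begin{proof}
Take a resolution (\ref{resolution.eq}), with last map $\partial:E^{j-1}\to E^j$.
Then $\Ext^j_G(\Delta(\nu),M)$ is the cokernel of $\Hom_G(\Delta(\nu),\partial)$.

We first arrange that $E^j$ is semisimple. For $\nu\in C$ and any $\lambda$, we have
$\Ext^1_G(\nabla(\nu),\nabla(\lambda))=0$, because $\nabla(\nu)=\Delta(\nu)$.
So $E^j$ has a submodule $E'$ which is a direct sum of modules $L(\nu)$ with
$\nu\in C$, such that $Q=E^j/E'$ is filtered by modules $\nabla(\lambda)$ with
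$\lambda\notin C$. The map
\[
\Hom_G(\Delta(\nu),E^{j-1})\to\Hom_G(\Delta(\nu),Q)
\]
is surjective for every $\nu$. Indeed, for $\nu\in C$ its target is zero. For
$\nu\notin C$ it is a composite of two surjections, by the hypothesis and the
goodness of $E'$. Hence the kernel $\partial^{-1}(E')$ of $E^{j-1}\to Q$ is good.
We replace $E^{j-1}\to E^j$ by $\partial^{-1}(E')\to E'$.

Choose $\nu\in C$ with $\Ext^j_G(\Delta(\nu),M)\neq0$, and put $L=L(\nu)$.
As $E^j$ is now semisimple, $\Hom_G(E^j,L)$ is dual to $\Hom_G(L,E^j)$. So there are
$G$-maps $\iota:L\to E^j$ and $\pi:E^j\to L$ such that $\pi\iota=1$ and
$\pi\partial g=0$ for all $g\in\Hom_G(L,E^{j-1})$.

A $G$-map $f:M_1\to M_2$ of finite dimensional modules is called \emph{negligible} if
$fg$ has trace zero for every $G$-map $g:M_2\to M_1$. Thus $\pi\partial$ is
negligible. Composites and tensor products of a negligible map with arbitrary
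$G$-maps are negligible. Since $p\geq h$, the tilting modules modulo negligible maps form
a fusion category, whose simple objects are the $L(\nu')$ with $\nu'\in C$
\cite{GM}, \cite{AP}. In a fusion category, the unit is a summand of some positive
tensor power of any simple object \cite[Lemma~3.7.6]{EGNO}. So there are $N\geq1$
and $G$-maps $u:k\to L^{\otimes N}$ and $v:L^{\otimes N}\to k$ with $vu=1$.

The complex $(E^\bullet)^{\otimes N}$ is a resolution of $M^{\otimes N}$ by good
modules, so its invariants compute $H^*(G,M^{\otimes N})$. Its last term is
$(E^j)^{\otimes N}$, in degree $Nj$. Consider the linear form
$\varphi=v\circ\pi^{\otimes N}$ on this term. Its composite with the last
differential is negligible, because each component has a tensor factor $\pi\partial$.
A negligible map to $k$ vanishes on invariants. So $\varphi$ induces a linear form on
$H^{Nj}(G,M^{\otimes N})$, and this form takes the value $1$ on
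$\iota^{\otimes N}(u(1))$.
\end{proof}

We need an inequality of Serre \cite{Serre}. If $\lambda\in X^+$ and $\gamma$ is a
positive coroot with $\pair\lambda\gamma>0$, then
\begin{equation}\label{serre.eq}
\pair{\lambda+\rho}{\gamma}\leq\hgt\lambda+1.
\end{equation}
Indeed, take a simple coroot in the support of $\gamma$ on which $\lambda$ is
positive. It is joined to $\gamma$ by an increasing chain of $\pair\rho\gamma$
positive coroots, and $\lambda$ is positive on each of them.

\begin{lemma}\label{alcove.thm}
Let $p\geq h$, and let $\lambda\in X^+$ satisfy $\hgt\lambda\leq2p-2$. If $i>0$ and
$\Ext^i_G(\Delta(\nu),L(\lambda))\neq0$, then $i=1$ and $\nu\in C$.
\end{lemma}

\begin{proof}
We first show that $d(\lambda)\leq1$ when $G$ is almost simple. This is clear in rank
one. Suppose that the rank is at least two and that $d(\lambda)\geq2$. The highest coroot
$\theta$ is a sum of two positive coroots. So there is a positive coroot
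$\beta\neq\theta$ with $\pair{\lambda+\rho}\beta>p$. As $\pair\rho\beta\leq h-2$, we
get $\pair\lambda\beta\geq p-h+3$. The tables in \cite{Bourbaki} show that
$2\rho^\vee-c\beta$ is a nonnegative combination of simple coroots, for the following
value of $c$.
\[
\begin{array}{c|cccc}
\text{type of the coroot system}&A_l,\ C_l\ (l\geq2),\ D_l,\ E_l&B_l\ (l\geq3)&F_4&G_2\\
\hline
c&h-1&h-2&8&10/3
\end{array}
\]
(In types $C$ and $G$, check this for the second highest coroot. In the other types
it holds even for $\theta$.) Thus $\hgt\lambda\geq c(p-h+3)$. If $c=h-1$, then, as
$h\geq3$, this is at least $2(p-h)+3(h-1)>2p-2$. In the remaining cases $h$ is even and
$c>h/2\geq2$. So $p\geq h+1$, and $c(p-h+3)\geq2(p-h-1)+4c>2p-2$. Either way we have a
contradiction.

In general, write $\lambda=(\lambda_1,\dots,\lambda_s)$. By Lemma~\ref{linkage.thm},
$d(\lambda)>0$, so we may assume that $d(\lambda_1)=1$. By (\ref{serre.eq}),
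$\hgt\lambda_1\geq p$. The other components then have height at most $p-2$, and by
(\ref{serre.eq}) they lie in the sets $C$ of their factors. Hence $d(\lambda)=1$,
and Lemma~\ref{linkage.thm} gives $i=1$ and $d(\nu)=0$.

Let $\theta$ be the highest coroot of $G_1$, and $\sigma\in W_p$ the reflection in the
hyperplane $\pair{x+\rho}\theta=p$. This is the only hyperplane separating the
fundamental alcove from the alcove that has $\lambda$ in its upper closure. So
$\sigma\cdot\lambda$ lies in the closed fundamental alcove, as does $\nu$. This closed
alcove is a fundamental domain, and hence $\nu=\sigma\cdot\lambda$. Thus $\nu$ is a
dominant weight with $\pair{\nu+\rho}\theta<p$, and it agrees with $\lambda$ on
$G_2,\dots,G_s$. So $\nu\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{G.thm} (continued)]
Suppose that $j=\hgt V>2p-2$. By Lemmas~\ref{lower.thm} and~\ref{power.thm},
$H^{Nj}(G,(V^{(1)})^{\otimes N})\neq0$ for some $N\geq1$. Let $K$ be the complex of
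Lemma~\ref{troesch.thm} for $Y=\Sym$ and $q=p$. Then $K^{\otimes N}$ is a resolution
of $(V^{(1)})^{\otimes N}$ of length $N(2p-2)<Nj$. Its terms are direct sums of
direct summands of $S_{[Np]}$, so they are acyclic by (\ref{acyclic.eq}). This is a
contradiction. Hence $\hgt V\leq2p-2$.

Now suppose that $V$ is not good. Lemma~\ref{alcove.thm}, applied to the composition
factors of $V$, shows that $V$ satisfies the hypotheses of Lemma~\ref{power.thm} with
$j=1$. So $H^N(G,V^{\otimes N})\neq0$ for some $N\geq1$. But $V^{\otimes N}$ is a
direct summand of $S_{[N]}$, and this contradicts (\ref{acyclic.eq}). So (a) holds.
\end{proof}

\begin{corollary}\label{HR.thm}
Let $G$ be any connected reductive group, and $p$ any prime. Assume that
$\hgt V<p$, or more generally that $V$ is good and $\hgt_pV\leq2p-2$. Then
$S_{[m]}^G$ and $S_{[m]}^U$ are strongly $F$-regular for every $m$, and $S_{[m]}^G$ has
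the same Hilbert series as its counterpart in characteristic zero. If $\hgt V<p$, then
moreover every good $GL(V)$-module is good as a $G$-module.
\end{corollary}

\begin{proof}
If $\hgt V<p$, then (\ref{serre.eq}) gives $d(\lambda)=d(0)$ for every composition
factor $L(\lambda)$ of $V$. So $V$ is good by Lemma~\ref{linkage.thm}. In either case
$S_{[m]}$ is good by Theorem~\ref{height.thm}, and \cite{H1} and \cite{H3} apply.
Being good, $V$ has the character of a module in characteristic zero. The dimension of
the invariants of a finite dimensional good module is the coefficient of the trivial
Weyl character in its character. This gives the assertion on Hilbert series.
If $\hgt V<p$, then $\Lambda V$ is good by Theorem~\ref{height.thm}, and the last
assertion follows from (\ref{fundamental.eq}) by induction.
\end{proof}

\begin{corollary}
Let $p$ be any prime.

{\rm (i)} The $SL_{n_1}\times\dots\times SL_{n_s}$-module
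$\Sym(k^{n_1}\otimes\dots\otimes k^{n_s})$ is good if and only if
$\sum_i(\min(n_i,p)-1)\leq2p-2$.

{\rm (ii)} The $SL_n$-module $\Sym(\Sym^dk^n)$ is good if and only if
$d(\min(n,p)-1)\leq2p-2$.

{\rm (iii)} For $n\geq3$ and $2p-2\geq d(n-1)$, the ring of $SL_n$-invariants of forms
of degree $d$ in $n$ variables is strongly $F$-regular, and has the same Hilbert series
as in characteristic zero.
\end{corollary}

\begin{proof}
The $p$-height of $k^n$ is $\min(n,p)-1$. So (i) and (ii) are cases of
Theorem~\ref{height.thm}. In (iii) we have $p>d$, so the dual of the space
$\Sym^d((k^n)^*)$ of forms is $\Sym^dk^n$. Now apply Corollary~\ref{HR.thm}.
\end{proof}

For ternary quartics, for example, (iii) covers all $p\geq5$, while the bound
$p>\dim V$ requires $p\geq17$.

\end{document}
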